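\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{innerre}{Theorem}
\newenvironment{rethm}[1]{\renewcommand{\theinnerre}{\ref{#1}}\begin{innerre}}{\end{innerre}}
\DeclareMathOperator{\vis}{visible}
\DeclareMathOperator{\opt}{opt}
\newcommand{\eps}{\varepsilon}
\newcommand{\D}{\mathcal D}
\newcommand{\M}{\mathcal M}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{The Approximation Threshold for the\\ Visible Perimeter of Unit Disks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the problem of stacking $n$ given opaque disks in the plane so that the total length of their visible boundary arcs is as large as possible. For unit disks, we prove that the best approximation ratio attainable in polynomial time is exactly $2$, unless $\mathrm P=\mathrm{NP}$. The algorithm rests on the fact that the visible length of the \emph{upper halves} of the circles can be maximized exactly, by finding a heaviest antichain in a partially ordered set. In contrast, if the radii may vary in an arbitrarily short interval $[1,1+\delta]$, then no constant ratio is attainable unless $\mathrm P=\mathrm{NP}$, and the Exponential Time Hypothesis excludes even the ratio $n^{\kappa/\log\log n}$, for some $\kappa>0$.

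In particular, the Max-Total problem for stacking drawings, whose complexity was left open by Cabello, Haverkort, van Kreveld, and Speckmann, is NP-hard.
\end{abstract}

\section{Introduction}

A proportional symbol map displays numerical data by opaque disks drawn at prescribed locations. The data dictate the positions and the sizes of the disks, so the mapmaker can choose only the order in which they are drawn. Cabello, Haverkort, van Kreveld, and Speckmann~\cite{CaH10} proposed to judge this choice by how much of the boundaries of the disks can still be seen.

Let $\D$ be a collection of $n$ distinct open disks in the plane. A \emph{stacking order} $f$ is a linear order of $\D$, in which earlier disks are thought of as lying in front of later ones. A boundary point of a disk is \emph{visible} if it belongs to no earlier disk. The \emph{visible perimeter} $\vis(\D,f)$ is the total length of the visible arcs, and we write
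$$\opt(\D)=\max_f\vis(\D,f).$$
Finding an order that attains this maximum is the \emph{Max-Total} problem. A \emph{$\rho$-approximation algorithm} receives disks with rational centers and radii, runs in polynomial time, and returns an order $f$ with $\vis(\D,f)\ge\opt(\D)/\rho$.

Cabello \emph{et al.}, whose work first appeared in 2006, considered four problems. One may maximize either the total or the minimum of the visible lengths of the circles, and one may do so either over stacking orders or over the larger class of \emph{physically realizable} drawings, where disks may overlap cyclically. They proved that both problems are NP-hard for physically realizable drawings, and they maximized the minimum over stacking orders in time $O(n^2\log n)$. The complexity of the fourth problem, the one defined above, remained open. It has since been attacked by integer programming~\cite{KuR14} and by heuristics~\cite{CaK13}; see also~\cite{GaK23} for a variant with movable symbols. Nivasch, Pach, and Tardos~\cite{NiPT14} studied the size of the optimum for unit disks. They showed that it is $\Omega(n^{2/3})$ when the centers form a dense set, and $O(n^{2/3})$ when they form a tiny grid. To our knowledge, neither NP-hardness nor, even for unit disks, a constant-factor approximation algorithm was known.

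Our first result says that for unit disks ``half'' of the problem can be solved exactly. Let $\vis^+(\D,f)$ denote the total visible length of the upper semicircles.

\begin{thm}\label{thm_half}
For any collection $\D$ of $n$ unit disks, $\max_f\vis^+(\D,f)$ is the maximum weight of an antichain in a partially ordered set of $O(n^2)$ circular arcs, weighted by their lengths. An order attaining this maximum up to an error of $2^{-b}$ can be found in time polynomial in $b$ and the size of the input.
\end{thm}

The error comes only from rounding the lengths of the arcs. By treating the upper and the lower semicircles separately, we obtain the following.

\begin{thm}\label{thm_two}
There is a $2$-approximation algorithm for Max-Total on unit disks.
\end{thm}

Ignoring half of each circle looks wasteful. Nevertheless, the ratio $2$ is best possible:

\begin{thm}\label{thm_hard}
Unless $\mathrm P=\mathrm{NP}$, there is no $(2-\eps)$-approximation algorithm for Max-Total on unit disks, for any $\eps>0$.
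\end{thm}

In Theorem~\ref{thm_two} it is essential that the radii be exactly equal. Recall that the Exponential Time Hypothesis~\cite{ImP01} implies that 3SAT with $\nu$ variables cannot be solved in time $2^{o(\nu)}$.

\begin{thm}\label{thm_radii}
Fix $\delta>0$, and consider Max-Total on disks with radii in $[1,1+\delta]$. Unless $\mathrm P=\mathrm{NP}$, it has no $\rho$-approximation algorithm for any constant $\rho$. Under the Exponential Time Hypothesis, it has no $n^{\kappa/\log\log n}$-approximation algorithm, for some constant $\kappa>0$.
\end{thm}

All the proofs use the following notions. A \emph{marked disk} is a disk together with a point of its boundary, its \emph{mark}. Two marked disks \emph{conflict} if each disk contains the mark of the other. A set of marked disks is \emph{stackable} if some order of its disks leaves all its marks visible. A stackable set is clearly conflict-free. We use the same words for other open regions with marked boundary points.

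These notions have appeared in the theory of revealed preference. In our language, Rose~\cite{Ro58} proved that a conflict-free set of marked lower half-planes is stackable. Boodaghians and Vetta~\cite{BoV15} showed that the conflict graph of such half-planes is perfect, so that a largest stackable subset can be found in polynomial time. Lemmas~\ref{lem_poset} and~\ref{lem_stack} below are counterparts of these two results for semicircles. Boodaghians and Vetta also introduced marked disks, under the name \emph{oriented discs}, and proved that finding a largest stackable subset of them is NP-hard. That problem differs from Max-Total, where every boundary point counts. One of our main steps is a construction that forces almost all of the visible perimeter to lie near prescribed marks.

Section~2 contains the proofs of Theorems~\ref{thm_half} and~\ref{thm_two}. The construction just mentioned is given in Section~3. We apply it in Section~4 to prove Theorem~\ref{thm_hard}, and in Section~5 to prove Theorem~\ref{thm_radii}. We close with some extensions and questions.

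\section{Upper Semicircles Can Be Stacked Optimally}

Throughout this section, $\D$ consists of unit disks, and $D(p)$ is the unit disk with center $p=(p_1,p_2)$. Let
$$S=\{(s,y): |s|<1,\ y<\sqrt{1-s^2}\}.$$
We call $p+S$ the \emph{shadow} of $D(p)$. It contains $D(p)$. We first show that replacing the disks by their shadows creates no new conflicts between marks on upper semicircles.

\begin{lem}\label{lem_shadow}
Let $u,u'$ be unit vectors with positive second coordinates. If $p+u\in q+S$ and $q+u'\in p+S$, then $p+u\in D(q)$ and $q+u'\in D(p)$.
\end{lem}

\begin{proof}
Put $d=q-p=(a,b)$, so that $u-d$ and $u'+d$ lie in $S$. We must show that they lie in $D(0)$. Exchanging the two disks and reflecting in a vertical line if necessary, we may assume that $a,b\ge0$. Points of $S$ with nonnegative second coordinate belong to $D(0)$. Hence $u'+d\in D(0)$, and we may assume that $u=(\cos\psi,\sin\psi)$ with $0<\psi<\pi$ and $\sin\psi<b$.

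From $|u'+d|<1$ we get $|d|^2<-2\ip{u'}{d}\le2a$. Thus $b<1$ and $|1-a|<\beta$, where $\beta=\sqrt{1-b^2}$. We have $|\cos\psi|>\beta$, and $u-d\in S$ gives $\cos\psi>a-1>-\beta$. Therefore $0<\psi<\arcsin b$. The function
$$\omega\mapsto a\cos\omega+b\sin\omega-|d|^2/2$$
is concave on $[0,\arcsin b]$. Its values at the endpoints are $a-|d|^2/2$ and $(1-(a-\beta)^2)/2$, and both are positive. So it is positive at $\psi$, which means that $|u-d|<1$.
\end{proof}

Cut every upper semicircle at the points where it meets other circles. This yields $O(n^2)$ open \emph{elementary arcs}. Each disk either contains a given elementary arc or is disjoint from it. On every elementary arc choose a mark whose abscissa differs from all the numbers $q_1\pm1$, $D(q)\in\D$. We identify the arc with the resulting marked disk and denote it by $(p,t)$, where $p$ is the center and $t$ is the abscissa of the mark.

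For a small $\gamma>0$, let $\varphi(s)=\sqrt{1-s^2}$ for $|s|\le1-\gamma$, and continue $\varphi$ on both sides by its quadratic Taylor polynomials at $\pm(1-\gamma)$. Then $\varphi$ is strictly concave on $\mathbb R$. Put $g_p(t)=p_2+\varphi(t-p_1)$. For distinct centers $p$ and $q$,
\begin{equation}\label{eq_mono}
g_q-g_p\ \text{ is }\
\begin{cases}
\text{strictly increasing}&\text{if }p_1<q_1,\\
\text{a nonzero constant}&\text{if }p_1=q_1.
\end{cases}
\end{equation}
For fixed $s$ with $|s|>1$, we have $\varphi(s)\to-\infty$ as $\gamma\to0$. So we can fix $\gamma$ such that the mark of every arc $(p,t)$ is $(t,g_p(t))$, and it lies in the shadow of $D(q)$ if and only if $g_q(t)>g_p(t)$. By Lemma~\ref{lem_shadow}, the arcs $(p,t)$ and $(q,t')$ conflict if and only if
\begin{equation}\label{eq_conf}
g_q(t)>g_p(t)\qquad\text{and}\qquad g_p(t')>g_q(t').
\end{equation}
By (\ref{eq_mono}), this forces $p_1\ne q_1$. Write $(p,t)\prec(q,t')$ if the two arcs conflict and $p_1<q_1$.

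\begin{lem}\label{lem_poset}
The relation $\prec$ is a strict partial order. Its antichains are the conflict-free sets of elementary arcs.
\end{lem}

\begin{proof}
Only transitivity needs proof. Let $(p,t)\prec(q,t')\prec(r,t'')$. By (\ref{eq_mono}) and (\ref{eq_conf}), we have $t>t'>t''$. Since $g_r(t')>g_q(t')$ and $g_p(t')>g_q(t')$, the same two facts give
$$g_r(t)>g_q(t)>g_p(t)\qquad\text{and}\qquad g_p(t'')>g_q(t'')>g_r(t'').$$
Hence $(p,t)\prec(r,t'')$.
\end{proof}

\begin{lem}\label{lem_stack}
Let $X$ be a conflict-free set of elementary arcs. Then some stacking order of $\D$ leaves all arcs of $X$ visible, and such an order can be found in polynomial time.
\end{lem}

\begin{proof}
It suffices to show that every nonempty $\D'\subseteq\D$ has a member whose arcs in $X$ avoid all other disks of $\D'$. Such a disk can be found by inspection. We put it last and continue with the rest.

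Let $G$ be the maximum of the functions $g_p$ with $D(p)\in\D'$. By (\ref{eq_mono}), each $g_p$ agrees with $G$ on a closed interval, possibly empty. Let $I_1,\dots,I_k$ be the intervals of positive length, from left to right, and let $p^1,\dots,p^k$ be the corresponding centers. These intervals tile $\mathbb R$. If for some $i$ every arc $(p^i,t)\in X$ has $t\in I_i$, then the marks of these arcs lie in no shadow of a disk of $\D'$, and we are done.

Otherwise, for every $i$ choose $(p^i,t_i)\in X$ with $t_i\notin I_i$. Then $t_1$ lies to the right of $I_1$, and $t_k$ lies to the left of $I_k$. So there is an $i$ with $t_i>s>t_{i+1}$, where $s$ is the common endpoint of $I_i$ and $I_{i+1}$. The function $g_{p^{i+1}}-g_{p^i}$ vanishes at $s$ and is nonnegative on $I_{i+1}$, so by (\ref{eq_mono}) it is strictly increasing. Now (\ref{eq_conf}) shows that $(p^i,t_i)$ and $(p^{i+1},t_{i+1})$ conflict, a contradiction.
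\end{proof}

\begin{rethm}{thm_half}
For any collection $\D$ of $n$ unit disks, $\max_f\vis^+(\D,f)$ is the maximum weight of an antichain in a partially ordered set of $O(n^2)$ circular arcs, weighted by their lengths. An order attaining this maximum up to an error of $2^{-b}$ can be found in time polynomial in $b$ and the size of the input.
\end{rethm}

\begin{proof}
The elementary arcs visible in any order form a conflict-free set. So the first statement follows from Lemmas~\ref{lem_poset} and~\ref{lem_stack}. The relation $\prec$ can be read off from the arrangement of the circles, and the lengths of the arcs can be approximated in polynomial time with total error at most $2^{-b-1}$. A maximum-weight antichain in a partially ordered set with rational weights can be found in polynomial time by network flow~\cite[Chapter~14]{Sc03}. Lemma~\ref{lem_stack} turns it into an order.
\end{proof}

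\begin{rethm}{thm_two}
There is a $2$-approximation algorithm for Max-Total on unit disks.
\end{rethm}

\begin{proof}
Apply Theorem~\ref{thm_half}, with error at most $1$, to the upper semicircles and, after a reflection, to the lower ones. Let $f^+$ and $f^-$ be the resulting orders. By symmetry, we may assume that the upper semicircles contribute at least $\opt(\D)/2$ in an optimal order. Since the first disk of $f^+$ also shows its entire lower semicircle,
$$\vis(\D,f^+)\ge\opt(\D)/2-1+\pi.$$
Evaluate the visible perimeters of $f^+$ and $f^-$ with error at most $1$ each, and return the order with the larger estimate. Its visible perimeter is at least $\opt(\D)/2+\pi-3$.
\end{proof}

\section{Concentrating the Visible Perimeter}

In this section we replace each marked disk by a cluster of nearly coincident translates, which can show a long boundary near the mark but only a short one elsewhere.

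Let $Q$ be a finite point set with an order $f$. For $p\in Q$, let $A_f(p)$ be the set of unit vectors $u$ such that $\ip{p-q}{u}>0$ for all earlier points $q$. This is the whole circle for the first point, and a possibly empty open arc for every other point. Its length is the external angle that measures, in~\cite{NiPT14}, the contribution of $p$ when the centers are very close together. For a set $J$ of unit vectors, put
$$R(Q,f,J)=\sum_{p\in Q}\operatorname{length}(A_f(p)\cap J),$$
and let $J^c$ be the complement of $J$ in the unit circle.

\begin{lem}\label{lem_cluster}
Let $1/\eta$ be a positive integer, and let $J$ be the arc of unit vectors making an angle of at most $\eta$ with $(0,1)$. In time polynomial in $1/\eta$, one can construct a set $Q$ of rational points such that
$$\max_f R(Q,f,J^c)\le\eta\max_f R(Q,f,J).$$
\end{lem}

The set $Q$ and its good order are modeled on the concentric semicircles in \cite[Theorem~3]{NiPT14}. The new point is that no order does well in the other directions.

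\begin{proof}
Let $m\ge2$ be an integer, and put $M=m^6$, $L=m^{12}$, and $\sigma=m^{-2}$. Place $L$ points on each of $M$ parabolas:
$$Q_0=\{(x,\ j/M-x^2/4): x\in\{1/L,2/L,\dots,1\},\ j\in\{1,\dots,M\}\}.$$
Let $J_0=\{u: |u|=1,\ u_2\ge|u_1|\}$. Suppose that $p,q\in Q_0$ have parameters $(x,j)$ and $(x+w,j')$, and let $T_p=(1,-x/2)$ be the tangent vector at $p$. Then
\begin{equation}\label{eq_diff}
q-p=wT_p+\bigl(0,\ (j'-j)/M-w^2/4\bigr).
\end{equation}

First, order $Q_0$ by increasing $j$, and for equal $j$ by increasing $x$. If $q$ precedes $p$ and $0<s<M^{-1/2}$, then
$$\ip{p-q}{(x/2+s,1)}=(j-j')/M+w^2/4-ws>0.$$
Indeed, for $j'=j$ we have $w<0$, and for $j'<j$ we use $w^2/4-ws\ge-s^2$. The directions of these vectors $(x/2+s,1)$ fill a subarc of $J_0$ of length at least $M^{-1/2}/2$. Hence
\begin{equation}\label{eq_in}
\max_fR(Q_0,f,J_0)\ge m^{15}/2.
\end{equation}

Next, we show that every order $f$ satisfies
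\begin{equation}\label{eq_out}
R(Q_0,f,J_0^c)=O(m^{14}).
\end{equation}
The first point contributes at most $2\pi$. For the other points $p$, we divide the pairs $(p,u)$ with $u\in A_f(p)\setminus J_0$ into three types.

\smallskip
\emph{Type 1: $u$ is within angle $1/M$ of an endpoint of $A_f(p)$.} These pairs contribute at most $LM\cdot2/M=2m^{12}$.

\smallskip
\emph{Type 2: $|\ip{T_p}{u}|\le\sigma$.} Each point contributes $O(\sigma)$ in this way. For such a pair, $|u_1|\le|u_2|/2+1/4$, which for a unit vector implies $|u_2|>|u_1|$. As $u\notin J_0$, we get $u_2<-1/2$. If $q$ is an earlier point on the same parabola, then (\ref{eq_diff}) gives
$$0>\ip{q-p}{u}\ge-\sigma|w|+w^2/8,$$
so $|w|<8\sigma$. Apply this to the last point of a given parabola that occurs in a pair of Type~2. We see that at most $16\sigma L+1$ points of that parabola occur in such pairs. The total contribution is $O(M\sigma^2L)=O(m^{14})$.

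\smallskip
\emph{Type 3: all other pairs.} We claim that $\ip{p-q}{u}\ge\sigma/(2L)$ for every $q$ that precedes $p$. We know that this product is positive. If $q$ is on the same parabola as $p$ and $|w|\le\sigma$, then by (\ref{eq_diff}) its absolute value is at least $\sigma|w|-w^2/4\ge\sigma/(2L)$. In all other cases $|p-q|\ge1/(2M)$, because $\sigma\ge1/M$ and the function $y+x^2/4$ is $2$-Lipschitz on the strip $0\le x\le1$. All unit vectors within angle $1/M$ of $u$ belong to $A_f(p)$, so
$$\ip{p-q}{u}\ge|p-q|\sin(1/M)\ge1/(4M^2)\ge\sigma/L,$$
and the claim follows. The diameter of $Q_0$ is less than $2$. Hence each $u$ occurs in at most $4L/\sigma=4m^{14}$ pairs of Type~3. Integrating over $u$ completes the proof of (\ref{eq_out}).

\smallskip
Finally, let $Q$ be the image of $Q_0$ under $(x,y)\mapsto(x,\eta y)$. The arcs $A_f(p)$ are then transformed by the map that sends $u$ to the unit vector in direction $(\eta u_1,u_2)$. This map takes $J_0$ into $J$, and it multiplies arc length by a factor between $\eta$ and $1/\eta$. By (\ref{eq_in}) and (\ref{eq_out}), the ratio of the two maxima in the lemma is $O(\eta^{-2}/m)$. It suffices to take $m=C\eta^{-3}$ for a large absolute integer constant $C$.
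\end{proof}

A family of marked disks is \emph{$\gamma$-robust} if each mark is at distance at least $\gamma$ from the boundaries of all the other members.

\begin{lem}\label{lem_transfer}
Let $0<\gamma\le1$, and let $\M$ be a $\gamma$-robust family of marked disks with rational centers, radii, and marks. Suppose that the radii lie in $[1,r]$, where $r\le2$. In time polynomial in $1/\gamma$ and the size of the input, one can construct a collection $\D$ of translates of these disks such that, for some number $W>0$, the following hold.
\begin{enumerate}
\item[(i)] If $X\subseteq\M$ is stackable, then $\opt(\D)\ge W|X|$.
\item[(ii)] From any stacking order $f$ of $\D$, one can compute in polynomial time a stackable set $X\subseteq\M$ with $\vis(\D,f)\le rW(|X|+1)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\M$ consist of the disks $D_1,\dots,D_N$, with centers $c_i$, radii $r_i$, and marks $x_i$. Apply Lemma~\ref{lem_cluster} with $\eta=1/\lceil8N/\gamma\rceil$, and let $W=\max_fR(Q,f,J)$. The first point alone shows that $W\ge2\eta$. After scaling, we may assume that $Q$ lies within distance $\zeta=\eta^2/(4|Q|^2)$ of the origin.

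Consider first the unit disks $D(p)$, $p\in Q$, by themselves, in any order $f$. For a unit vector $u$, the point $p+u$ lies in $D(q)$ if and only if $\ip{p-q}{u}<-|p-q|^2/2$. Thus $p+u$ is visible whenever $u\in A_f(p)$. If it is visible and $u\notin A_f(p)$, then
$$-|p-q|^2/2\le\ip{p-q}{u}\le0$$
for some $q\ne p$. For each pair $p,q$, these vectors $u$ form a set of length at most $2\arcsin\zeta\le\pi\zeta$. Altogether they contribute at most $\pi\zeta|Q|^2\le\eta W$. Call a boundary point $p+u$ \emph{near} if $u\in J$. We conclude that in every order the visible length is at most $W+2\eta W$, and that at most $2\eta W$ of it comes from points that are not near. In the best order for $J$, the visible near points have total length at least $W$.

Let $\Phi_i$ be the orientation-preserving similarity that takes $(0,0)$ to $c_i$ and $(0,1)$ to $x_i$. It has rational coefficients. The $i$th \emph{cluster} consists of the disks $\Phi_i(D(p))$, $p\in Q$, and its near points are the images of the near points above. Let $\D$ be the union of the clusters. A near point of the $i$th cluster is within distance $2(\eta+\zeta)$ of $x_i$. A disk of the $j$th cluster is a translate of $D_j$ by at most $2\zeta$. Since $2\eta+4\zeta<\gamma$, the disks of $\D$ are distinct, and for $i\ne j$ we have:
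\begin{quote}
If $x_i\in D_j$, then every disk of the $j$th cluster contains all near points of the $i$th cluster. Otherwise, no disk of the $j$th cluster contains any of them.
\end{quote}

To prove (i), begin with the clusters of the members of $X$, one after another, in an order that leaves the marks of $X$ visible. Inside each cluster use the best order for $J$. Each of these clusters contributes at least $W$.

To prove (ii), order $D_1,\dots,D_N$ by the first appearance of their clusters in $f$. Let $X$ consist of the members whose marks are visible in this order. Suppose that some disk of the $i$th cluster shows a near point in $f$. Whenever $x_i\in D_j$, this disk precedes the entire $j$th cluster. Hence the $i$th member belongs to $X$. It follows that
$$\vis(\D,f)\le rW(|X|+2\eta N)\le rW(|X|+1).\qedhere$$
\end{proof}

It will be easier to work with parabolas than with circles. A \emph{marked parabola} is given by a polynomial $g$ of degree two with integer coefficients, and an integer $t$. Its region is the open convex side of the graph of $g$, and its mark is $(t,g(t))$. The \emph{height} of a family is the largest absolute value of its coefficients and of its numbers $t$. A family of marked regions is \emph{nondegenerate} if no mark lies on the boundary of another member.

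\begin{lem}\label{lem_parab}
Given a nondegenerate family of marked parabolas of height $B$, with leading coefficients $a_1,\dots,a_N$, one can compute in polynomial time an $\Omega(B^{-8})$-robust family of marked disks with rational data and with the following properties. The $i$th disk has radius $\max_j|a_j|/|a_i|$. It contains the $j$th mark if and only if the same is true for the parabolas.
\end{lem}

\begin{proof}
Apply the map $(z,y)\mapsto(\lambda z,\lambda^2y)$ with $\lambda=1/(100B^4)$. This preserves the leading coefficients. All marks and all vertices of the parabolas now lie in the box $|z|\le\lambda B$, $|y|\le3\lambda^2B^3$. The vertical distance from a mark to any other parabola is at least $\lambda^2$.

Replace the $i$th parabola by its osculating circle at the vertex. Its radius is $\varrho=1/(2|a_i|)\ge1/(2B)$. This circle crosses the strip $|z|\le2\lambda B$ in two arcs. One is at distance more than $\lambda$ from the box. The other has slopes between $-1$ and $1$. At horizontal distance $w\le3\lambda B$ from the vertex, it deviates vertically from the parabola by
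$$\varrho-\sqrt{\varrho^2-w^2}-\frac{w^2}{2\varrho}\le\frac{w^4}{\varrho^3}\le648\lambda^4B^7<\frac{\lambda^2}{10}.$$
Move every mark vertically onto this arc of its own circle. All containments are preserved, and each mark is at distance at least $\lambda^2/2$ from the other circles. Using the rational parametrization of the circle, move each mark by at most $\lambda^2/4$ to a rational point of its circle. Finally, enlarge the picture by the factor $2\max_j|a_j|$.
\end{proof}

\section{The Factor Two Cannot Be Improved}

\begin{rethm}{thm_hard}
Unless $\mathrm P=\mathrm{NP}$, there is no $(2-\eps)$-approximation algorithm for Max-Total on unit disks, for any $\eps>0$.
\end{rethm}

We will construct two groups of unit disks, one marked near the top and the other near the bottom. Either group alone can show about the same number of marks. It will be hard to decide whether the two groups can do so at the same time, or whether each mark gained by one is essentially lost by the other.

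An instance of \emph{Label Cover} consists of a bipartite graph $(U,V,E)$ in which all vertices of $V$ have the same degree $d\ge1$, and a map $\pi_{uv}:\Sigma\to\Sigma'$ for every edge $uv$. Labelings $\ell:U\to\Sigma$ and $\ell':V\to\Sigma'$ \emph{satisfy} $uv$ if $\pi_{uv}(\ell(u))=\ell'(v)$. We use the following standard consequence of the PCP theorem~\cite{ArL98,ArS98} and parallel repetition~\cite{Ra98}; see~\cite{Fe98} for the regularity. \emph{For every integer $k\ge2$, there are finite sets $\Sigma,\Sigma'$ for which it is NP-hard to distinguish between instances in which some labelings satisfy all edges, and instances in which no labelings satisfy more than $k^{-3}|E|$ edges.} We call these \emph{yes-instances} and \emph{no-instances}.

Fix $k$ and an instance, with $U=\{1,\dots,|U|\}$ and $\Sigma=\{1,\dots,s\}$. Replacing every vertex of $U$ by $k$ twins does not change the largest satisfiable fraction of edges. So we may assume that $c=d/k$ is an integer.

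The first step is in the spirit of the partition systems used for Set Cover~\cite{LuY94,Fe98}. A \emph{column} is a triple $(v,\chi,j)$, where $v\in V$, $\chi$ is any map $\Sigma'\to\{1,\dots,k\}$, and $1\le j\le k$. Let $b$ be the number of columns. A pair $(u,\alpha)\in U\times\Sigma$ \emph{uses} this column if $uv\in E$ and $\chi(\pi_{uv}(\alpha))=j$. Given $\ell:U\to\Sigma$, the \emph{load} of a column is the number of $u$ for which $(u,\ell(u))$ uses it. The loads always add up to $bc$. The \emph{profit} of $\ell$ is the sum of $\max(c,\text{load})$ over all columns.

\begin{lem}\label{lem_profit}
In a yes-instance, some $\ell$ has profit $(2-1/k)bc$. In a no-instance, every $\ell$ has profit at most $(1+1/k)bc$.
\end{lem}

\begin{proof}
If $\ell$ and $\ell'$ satisfy all edges, then for every $v$ and $\chi$ one of the $k$ columns $(v,\chi,j)$ has load $kc$, and the others have load $0$. Together they yield $(2k-1)c$.

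Now take any $\ell$ in a no-instance. Let $n_{v,\beta}$ be the number of neighbors $u$ of $v$ with $\pi_{uv}(\ell(u))=\beta$. The average of $\max_\beta n_{v,\beta}$ over $v\in V$ is at most $d/k^3$. For fixed $v,j$ and a uniformly random $\chi$, the load of $(v,\chi,j)$ has mean $c$ and variance at most
$$\frac1k\sum_\beta n_{v,\beta}^2\le\frac dk\max_\beta n_{v,\beta}.$$
So the average of $(\text{load}-c)^2$ over all columns is at most $d^2/k^4=(c/k)^2$. Hence the average of $|\text{load}-c|$ is at most $c/k$.
\end{proof}

We now pass to geometry. Let $P=ks(s+1)|U|$, $Z=Pbc$, and $T=3Pb$. Call the numbers $3,6,\dots,T$ \emph{positions}. Divide them into $P$ \emph{periods} of $b$ consecutive positions, and in each period assign the columns bijectively to the positions. Put
$$K=T+2,\qquad Y=(2|U|+1)K^s,\qquad\Lambda=Y+c.$$
Since $s$ is a constant, these numbers are polynomially bounded. We define marked regions of two kinds in the $(z,y)$-plane.

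Whenever $(u,\alpha)$ uses the column at position $t$, there is a \emph{row item} $(u,\alpha,t)$, with \emph{label} $\alpha$. It is the region below the line
$$g_{u,\alpha,t}(z)=2uK^s+K^{s-\alpha}(t-1-z),$$
marked at abscissa $t$. For every position $t$ and every $i\in\{1,\dots,c\}$, there is a \emph{blocker} $(t,i)$. It is the region above the parabola $y=2\Lambda(z-t)^2-i$, marked at the point $(t,-i)$.

\begin{lem}\label{lem_rules}
This family is nondegenerate and has the following properties.
\begin{enumerate}
\item[(a)] Row items $(u,\alpha,t)$ and $(u,\alpha',t')$ conflict if $t<t'$ and $\alpha>\alpha'$.
\item[(b)] A row item and a blocker at the same position conflict.
\item[(c)] A subfamily is stackable provided that its row items with the same $u$ have the same label, and that no position carries both a row item and a blocker of the subfamily.
\end{enumerate}
\end{lem}

\begin{proof}
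For $0\le z\le T+1$, we have $|g_{u,\alpha,t}(z)-2uK^s|<K^s$. So in this range all lines lie strictly between heights $0$ and $Y$, and lines with smaller $u$ lie strictly below lines with larger $u$. For equal $u$,
\begin{equation}\label{eq_row}
g_{u,\alpha',t'}(t)-g_{u,\alpha,t}(t)=K^{s-\alpha}-K^{s-\alpha'}(1+t-t').
\end{equation}
As $1+t-t'$ is an integer smaller than $K$, this vanishes only if $\alpha=\alpha'$ and $t=t'$. It is positive if $t<t'$, and also if $\alpha<\alpha'$. Applying these two observations in opposite directions gives (a).

The mark of a blocker lies strictly below all the lines. The blocker $(t,i)$ contains the marks of the row items at position $t$, and those of the blockers $(t,i')$ with $i'<i$. The marks of all other members lie strictly below its parabola, whose height at the other positions exceeds $Y$. This proves (b) and nondegeneracy.

For (c), put the blockers first, by increasing $i$. Then put the row items, by increasing $u$, and for equal $u$ by increasing $t$. For $\alpha=\alpha'$, the difference (\ref{eq_row}) has the sign of $t'-t$. So no mark lies in an earlier region.
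\end{proof}

Property (a) forces the labels belonging to one $u$ only to be monotone. The purpose of the many periods is to make them constant in almost every period.

\begin{lem}\label{lem_gap}
Consider any family of row items and blockers that satisfies (a), (b), and (c). In a yes-instance, it has a stackable subfamily of size $(2-1/k)Z$. In a no-instance, every conflict-free subfamily has size at most $(1+2/k)Z$.
\end{lem}

\begin{proof}
In a yes-instance, take $\ell$ from Lemma~\ref{lem_profit}. At each position $t$, select either the $c$ blockers or all row items of the form $(u,\ell(u),t)$, whichever are more numerous. By (c), the result is stackable. Its size is $P$ times the profit of $\ell$.

Let $X$ be a conflict-free subfamily in a no-instance. Fix $u$, and list the items $(u,\alpha,t)\in X$ by increasing $t$, breaking ties by increasing $\alpha$. By (a), the labels never decrease along this list. So fewer than $s$ periods contain two items of the list with different labels. Call a period \emph{bad} if this happens in it for some $u$. There are at most $s|U|$ bad periods. Each period has $sbc$ row items and $bc$ blockers in all. Hence the bad periods contain at most $s(s+1)|U|bc=Z/k$ members of $X$.

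In any other period, the row items of $X$ agree with a single labeling $\ell$. By (b), the number of members of $X$ in that period is at most the profit of $\ell$, which is at most $(1+1/k)bc$. Summing over the periods gives the bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_hard}]
We may assume that $\eps<1$. Choose $k$ so large that $(2-1/k)/(2-\eps)>1+3/k$. Apply the map $(z,y)\mapsto(z,y-\Lambda z^2)$ to our family. The row items become regions below parabolas with leading coefficient $-\Lambda$, and the blockers become regions above parabolas with leading coefficient $\Lambda$. We obtain a nondegenerate family of marked parabolas of polynomial height. Lemma~\ref{lem_parab} turns it into a family of marked \emph{unit} disks. Lemma~\ref{lem_transfer}, with $r=1$, then produces a collection $\D$ of unit disks. All of this takes polynomial time.

Run a $(2-\eps)$-approximation algorithm on $\D$, and compute $X$ as in Lemma~\ref{lem_transfer}(ii). Since $Z\ge k$, in a yes-instance Lemmas~\ref{lem_transfer} and~\ref{lem_gap} give
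$$|X|\ge\frac{(2-1/k)Z}{2-\eps}-1>(1+2/k)Z.$$
In a no-instance, $|X|\le(1+2/k)Z$. So the two cases can be distinguished in polynomial time, and $\mathrm P=\mathrm{NP}$.
\end{proof}

\section{Disks of Nearly Equal Radii}

\begin{rethm}{thm_radii}
Fix $\delta>0$, and consider Max-Total on disks with radii in $[1,1+\delta]$. Unless $\mathrm P=\mathrm{NP}$, it has no $\rho$-approximation algorithm for any constant $\rho$. Under the Exponential Time Hypothesis, it has no $n^{\kappa/\log\log n}$-approximation algorithm, for some constant $\kappa>0$.
\end{rethm}

We amplify the gap of Lemma~\ref{lem_gap} by taking lexicographic powers, a classical device for independent sets in graphs~\cite[Chapter~6]{GaJ79}. To realize these powers geometrically, we need all regions to face the same way. A \emph{lower family} is a nondegenerate family of regions $y<g_i(z)$, marked at integer abscissas $t_i$, where the $g_i$ are integer polynomials of degree at most two. Its height is defined as before.

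\begin{lem}\label{lem_power}
Let a lower family of height $B\ge2$ be indexed by a set $I$, and let $h\ge1$. In time $(|I|B)^{O(h)}$, one can construct a lower family of height $B^{O(h)}$, indexed by $I^h$, with the following property. If $\mathbf i,\mathbf j\in I^h$ first differ in coordinate $l$, then the region $\mathbf j$ contains the mark $\mathbf i$ if and only if the region $j_l$ contains the mark $i_l$.
\end{lem}

\begin{proof}
Let $\theta=1/(CB^3)$, where $C$ is a large absolute integer constant. For $\mathbf i\in I^h$, put
$$\tau_l(\mathbf i)=\sum_{e=1}^l\theta^et_{i_e},\qquad
G_{\mathbf i}(z)=\sum_{e=1}^h\theta^{3e}\,g_{i_e}\!\left(\frac{z-\tau_{e-1}(\mathbf i)}{\theta^e}\right).$$
Mark the region below $G_{\mathbf i}$ at abscissa $\tau_h(\mathbf i)$.

Let $\mathbf i$ and $\mathbf j$ first differ in coordinate $l$, and evaluate $G_{\mathbf j}-G_{\mathbf i}$ at $z=\tau_h(\mathbf i)$. The terms with $e<l$ cancel. In both terms with $e=l$, the argument is $t_{i_l}+O(\theta B)$, and near that point the derivatives of the $g_i$ are $O(B^2)$. In the terms with $e>l$, the argument is $O(B\theta^{l-e})$, so these terms are $O(B^3\theta^{2l+e})$. Therefore
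$$G_{\mathbf j}(z)-G_{\mathbf i}(z)=\theta^{3l}\bigl(g_{j_l}(t_{i_l})-g_{i_l}(t_{i_l})+O(\theta B^3)\bigr),$$
with an absolute implied constant. For large $C$, this has the sign of the nonzero integer $g_{j_l}(t_{i_l})-g_{i_l}(t_{i_l})$, as required. To make all data integers of size $B^{O(h)}$, replace $G_{\mathbf i}(z)$ by $\theta^{-5h}G_{\mathbf i}(\theta^hz)$ and multiply the abscissas of the marks by $\theta^{-h}$.
\end{proof}

If $X\subseteq I$ is stackable, then so is $X^h$: use the lexicographic order induced by a good order of $X$. On the other hand, if all conflict-free subsets of $I$ have size at most $a$, then all conflict-free subsets of $I^h$ have size at most $a^h$. Indeed, among the members of such a subset that share a given prefix, the values of the next coordinate form a conflict-free subset of $I$.

\begin{proof}[Proof of Theorem~\ref{thm_radii}]
We may assume that $\delta\le1$. Take the construction of Section~4 with $k=8$. Keep the row items, but let the blocker $(t,i)$ be the region
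$$y<\Lambda\bigl(1-(z-t)^2\bigr)-i,$$
marked at $(t+1,-i)$. This mark still lies strictly below all the lines. Since $\Lambda-i\ge Y$, the blocker contains the marks of the row items at position $t$. It contains the mark of $(t,i')$ exactly when $i'>i$. All marks belonging to other positions have $|z-t|\ge2$, where the parabola is below $-3\Lambda$, so they lie strictly above it. We thus have a lower family of polynomial height. It satisfies (a), (b), and (c), where in (c) we now order the blockers by decreasing $i$. So Lemma~\ref{lem_gap} applies.

Take the $h$th power of this family, as in Lemma~\ref{lem_power}, and let $B'$ be its height. In a yes-instance, it has a stackable subfamily of size $(15Z/8)^h$. In a no-instance, all its conflict-free subfamilies have size at most $(5Z/4)^h$. Subtract $\lceil1+2/\delta\rceil B'z^2$ from every polynomial. This preserves all containments. The leading coefficients become negative, and the ratio of any two of them is at most $1+\delta$. Lemmas~\ref{lem_parab} and~\ref{lem_transfer} now yield a collection $\D$ of $n$ disks with radii in $[1,1+\delta]$. If the Label Cover instance comes from a 3SAT formula with $\nu$ variables, then $n$ and the running time are at most $\nu^{C'h}$, for a constant $C'$.

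Run a $\rho$-approximation algorithm on $\D$, where $\rho<(3/2)^h/4$. In a yes-instance, the set $X$ given by Lemma~\ref{lem_transfer}(ii) satisfies
$$|X|\ge\frac{(15Z/8)^h}{2\rho}-1>2(5Z/4)^h-1\ge(5Z/4)^h.$$
This is impossible in a no-instance, so we can decide whether the formula is satisfiable. If $\rho$ is a constant, then $h$ can be a constant, and $\mathrm P=\mathrm{NP}$.

For the second statement, let $\nu$ be large and $h=\lceil\sqrt\nu\rceil$. With binary logarithms, $2^h\le n\le\nu^{C'h}$ implies $\log n/\log\log n\le2C'h$. For $\kappa=1/(4C')$ we get
$$n^{\kappa/\log\log n}\le2^{h/2}<(3/2)^h/4.$$
An algorithm with this ratio would therefore solve 3SAT in time $\nu^{O(h)}=2^{o(\nu)}$.
\end{proof}

\section{Concluding remarks}

\noindent{\bf A.} Maps often use only a few symbol sizes. If there are $k$ distinct radii, then Theorem~\ref{thm_two} gives a $2k$-approximation algorithm. Indeed, $\opt(\D)$ is at most the sum of the optima of the $k$ classes of equal disks, so we may stack each class separately and put the best one in front. By Theorem~\ref{thm_radii}, the ratio cannot be made independent of $k$ in polynomial time, unless $\mathrm P=\mathrm{NP}$.

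\medskip

\noindent{\bf B.} Our results carry over to the physically realizable drawings of~\cite{CaH10}. In such a drawing, the disks containing any given point are linearly ordered, and two disks have the same relative order throughout their intersection. Hence the visible elementary arcs are again conflict-free. For unit disks, the stacking order of Theorem~\ref{thm_two} is therefore within a factor $2$ of the best physically realizable drawing. As for hardness, the disks of a cluster have a common point, so they are linearly ordered, and the clusters that show a near point form a conflict-free set. Thus Lemma~\ref{lem_transfer}(ii) holds with ``conflict-free'' in place of ``stackable'', which is all that the proofs of Theorems~\ref{thm_hard} and~\ref{thm_radii} need.

\medskip

\noindent{\bf C.} In the instances constructed for Theorem~\ref{thm_hard}, the centers form two tiny groups at distance about $2$. We do not know whether Max-Total is NP-hard for unit disks with a common point, or whether a ratio below $2$ is attainable in that case. Nor do we have an algorithm for arbitrary radii that matches Theorem~\ref{thm_radii}.

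\end{document}
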